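\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

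\title{The indices of the non-vanishing cohomology\\ of line bundles on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X(w)$ be a Schubert variety of a symmetrizable Kac-Moody group, and let $\lambda$ be a large weight in a general direction of a Weyl chamber. We find all $i$ such that $H^{i}(X(w),L_{\lambda})\neq 0$. They form an explicit interval, and each of these modules has the largest possible order of growth. In finite and untwisted affine type, this determines the non-vanishing indices for a set of weights of density one in every chamber.
\end{abstract}

\section{Introduction}

This paper is about the following question: in which degrees does a line bundle on a Schubert variety have non-zero cohomology? For the flag variety the answer is part of the Borel-Weil-Bott Theorem. We give the answer for every Schubert variety when the weight is in general position.

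We first fix the notation. We work over $\bc$. Let $G$ be a symmetrizable Kac-Moody group as in \cite{Ku2}, possibly finite dimensional, with maximal torus $T$, Borel subgroup $B$ and Weyl group $W$. Let $S$ be the set of simple roots and $R^{+}$ the set of positive real roots. The roots of $B$ are taken to be negative. Put $\Lambda=X(T)$, $\Lambda_{\br}=\Lambda\otimes\br$ and $\ft=\mathrm{Lie}\,T$, and fix Euclidean norms $|\cdot|$ on $\Lambda_{\br}$ and $\ft$. The non-degenerate $W$-invariant form is $(~,~)$, and $\langle\lambda,\beta\rangle=2(\lambda,\beta)/(\beta,\beta)$ for a real root $\beta$. We choose $\rho\in\Lambda$ with $\langle\rho,\alpha\rangle=1$ for all $\alpha\in S$. We write $\mu\leq\mu'$ if $\mu'-\mu$ is a non-negative real combination of simple roots.

For $w\in W$ we have the Schubert variety $X(w)\subset G/B$, of dimension $l(w)$, and the set $R^{+}(w)=\{\beta\in R^{+}: w(\beta)<0\}$. A weight $\lambda\in\Lambda$ gives a line bundle $L_{\lambda}$. We abbreviate $H^{i}(X(w),L_{\lambda})$ to $H^{i}(w,\lambda)$. For $\phi\in W$, the {\it $\phi$-chamber} is
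\[
\cC_{\phi}=\{\lambda\in\Lambda_{\br}:\langle\phi(\lambda),\alpha\rangle>0\ \mbox{ for all }\alpha\in S\}.
\]
A statement holds for {\it deep} $\lambda\in\cC_{\phi}$ if it holds as soon as all the numbers $\langle\phi(\lambda),\alpha\rangle$ are large enough. Following Kannan \cite{Ka}, we use the two relative lengths
\begin{align*}
l^{+}(w,\phi)&=\max\{l(\tau):\tau\leq w,\ R^{+}(\tau)\subset R^{+}(\phi)\},\\
l^{-}(w,\phi)&=\max\{l(\tau):\tau\leq w,\ R^{+}(\tau)\cap R^{+}(\phi)=\emptyset\},
\end{align*}
where $\leq$ is the Bruhat order. We set
\[
I(w,\phi)=\{i\in\mathbb{Z}:\ l(w)-l^{-}(w,\phi)\leq i\leq l^{+}(w,\phi)\}.
\]

On $G/B$, a deep weight of the $\phi$-chamber has cohomology in the single degree $l(\phi)$. This is due to Bott \cite{Bo}, and to Kumar \cite{Ku1} and Mathieu \cite{Ma} in the Kac-Moody setting. On a Schubert variety several degrees can occur. Polo \cite{Po} and Dabrowski \cite{Da} decided when $H^{0}$ is non-zero. Balaji, Kannan and Subrahmanyam \cite{BKS} took up the higher cohomology for deep weights and gave criteria for the degrees $0$, $l(w)$ and $l(\phi)$. Paramasamy \cite{Par} treated the groups of rank two, and Pasquier \cite{Pas} obtained vanishing theorems by toric degeneration.

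The closest work to ours is \cite{Ka}. It is shown there that, for deep $\lambda$, the cohomology vanishes below $I(w,\phi)$, that it vanishes above $I(w,\phi)$ when $G$ is finite dimensional, and that it is non-zero at the upper end. Non-vanishing at the lower end is obtained after a twist by the boundary divisor. These arguments use extremal weights, and they give no information on the degrees strictly between the two ends. We know of no general result on those degrees, even for $SL_{n}$. We prove that all of them occur. By a cone we mean a set stable under positive scalars, not necessarily convex.

\begin{main}
Let $w,\phi\in W$. There is a dense open cone $\Omega\subset\cC_{\phi}$ with the following properties.
\begin{enumerate}
\item Let $\Gamma\subset\Omega\cup\{0\}$ be a closed cone. There is a $c>0$ such that, for all but finitely many weights $\lambda\in\Gamma$,
\begin{align*}
c\,|\lambda|^{l(w)}\leq\dim H^{i}(w,\lambda)&\leq c^{-1}|\lambda|^{l(w)} &&\mbox{if } i\in I(w,\phi),\\
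H^{i}(w,\lambda)&=0 &&\mbox{if } i\notin I(w,\phi).
\end{align*}
\item If $G$ is of finite or untwisted affine type, then $\cC_{\phi}\setminus\Omega$ has measure zero. Hence, for all $\lambda$ in a subset of density one of $\Lambda\cap\cC_{\phi}$,
\[
H^{i}(w,\lambda)\neq 0\quad\Longleftrightarrow\quad l(w)-l^{-}(w,\phi)\leq i\leq l^{+}(w,\phi).
\]
\end{enumerate}
\end{main}

Density refers to counting weights in large balls. An exceptional set cannot be avoided: already for $SL_{4}$ there are arbitrarily deep weights whose non-vanishing indices have a gap (Example \ref{gap}).

The idea of the proof is as follows. The Euler characteristic of $L_{\lambda}$ satisfies difference equations in $\lambda$, which come from exact Koszul complexes. If $H^{i}$ is small on a region of weights, we show that the part of the Euler characteristic coming from degrees below $i$ nearly satisfies the same equations. This is false for general projective varieties; we use the fact that finite dimensional $B$-modules are filtered by characters. In the limit, the equations force the truncated Euler characteristic to be a constant multiple of the full one. When $i\in I(w,\phi)$, the highest weights show that the constant is $0$, and the lowest weights show that it is $1$.

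The paper is organized in the following way.

Section 2 collects standard facts, and section 3 contains three Lemmas on weights and the Weyl group. In section 4, we supply the vanishing above $I(w,\phi)$ in the Kac-Moody setting. In section 5, we bound $\dim H^{i}(w,\lambda)$ from below by the asymptotic cohomological function $\hh^{i}$ of K\"uronya \cite{Kur}. In section 6, we prove the approximate difference equations.

In section 7, we prove the central result, and deduce part (1) of the Main Theorem:

\medskip
\noindent{\bf Theorem.} {\it If $i\in I(w,\phi)$, then $\hh^{i}$ does not vanish to infinite order at any point of $\cC_{\phi}$.}
\medskip

In section 8, we prove a mean value inequality for $\hh^{i}$, deduce part (2), and give the example.

\section{Preliminaries}

The Main Theorem is trivial for $w=1$. Fix $\phi\in W$ and a reduced expression $w=s_{1}\cdots s_{d}$, where $d\geq 1$ and $s_{k}$ is the reflection in the simple root $\alpha_{k}$. Let $n$ be the number of elements $\tau\leq w$, so that $n\geq d+1$. We write $l^{\pm}=l^{\pm}(w,\phi)$ and $h^{j}(\lambda)=\dim H^{j}(w,\lambda)$. The letter $C$ denotes positive constants which depend only on these fixed data and may change from line to line. For $\chi\in\br[\Lambda]$, let $\|\chi\|$ be the sum of the absolute values of its coefficients. The facts recalled below are in \cite[Chapters 7 and 8]{Ku2}.

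\subsection{Bott-Samelson varieties}

Let $P_{k}$ be the minimal parabolic subgroup attached to $\alpha_{k}$, and let
\[
Z=P_{1}\times^{B}\cdots\times^{B}P_{d}/B\lr X(w)
\]
be the Bott-Samelson resolution. The boundary divisors $Z_{1},\ldots,Z_{d}$ form a basis of $\mathrm{Pic}\,Z$. Each is a Bott-Samelson variety of dimension $d-1$. The complement of their union is an affine space, which maps isomorphically onto the open cell of $X(w)$.

A finite dimensional $B$-module $M$ gives a $B$-equivariant vector bundle $\cL(M)$ on $Z$. It is filtered by the line bundles $L_{\eta}$, where $\eta$ runs over the weights of $M$. Sums over the weights of a module are always taken with multiplicities. Since $X(w)$ has rational singularities, $H^{j}(Z,L_{\lambda})=H^{j}(w,\lambda)$.

For $s=s_{\alpha}$ simple, write $H^{e}(s,M)=H^{e}(P_{\alpha}/B,\cL(M))$. If $sv>v$, there is an exact sequence
\begin{equation}\label{asc}
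0\lr H^{1}(s,H^{j-1}(v,\lambda))\lr H^{j}(sv,\lambda)\lr H^{0}(s,H^{j}(v,\lambda))\lr 0 .
\end{equation}
The module $H^{e}(s,\bc_{\mu})$ is non-zero only if $e=0$ and $\langle\mu,\alpha\rangle\geq0$, or $e=1$ and $\langle\mu,\alpha\rangle\leq-2$. It is then irreducible under $P_{\alpha}$, of dimension $|\langle\mu,\alpha\rangle+1|$, and its weights lie on the segment from $\mu$ to $s\mu$.

\subsection{Extremal sections}

For $\nu$ dominant, let $V(-\nu)$ be the irreducible integrable module with lowest weight vector $v_{-\nu}$. Fix a representative $\dot\tau\in G$ of each $\tau\leq w$. The coefficient of $\dot\tau v_{-\nu}$ in $gv_{-\nu}$ is a section $p_{\tau,\nu}$ of $L_{\nu}$, of weight $\tau\nu$, and
\[
p_{\tau,\nu}\,p_{\tau,\nu'}=p_{\tau,\nu+\nu'} .
\]
The common zero set of the $p_{\tau,\rho}$ in $X(w)$ is closed, $T$-stable and without fixed points, so it is empty. On $X(w)$, the section $p_{w,\nu}$ is a $B$-eigenvector and has no zero in the open cell.

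\subsection{The Euler characteristic}

By (\ref{asc}), for every weight $\lambda$ we have Demazure's formula
\begin{equation}\label{dem}
\sum_{j}(-1)^{j}\ch H^{j}(w,\lambda)=\mathcal{D}_{1}\cdots\mathcal{D}_{d}(e^{\lambda}),\qquad
\mathcal{D}_{k}=(1-e^{-\alpha_{k}})^{-1}(1-e^{-\alpha_{k}}s_{k}).
\end{equation}
We view weights as linear forms on $\ft$, put $\partial_{k}=\alpha_{k}^{-1}(1-s_{k})$, and expand
\begin{equation}\label{mult}
\partial_{1}\cdots\partial_{d}=\sum_{\tau\leq w}b_{\tau}\,\tau .
\end{equation}
The coefficients $b_{\tau}$, introduced by Kostant and Kumar \cite{KK}, are rational functions on $\ft$, homogeneous of degree $-d$. We shall use that {\it $b_{\tau}\neq0$ for every $\tau\leq w$}. Indeed, up to sign $b_{\tau}$ is the equivariant multiplicity of $X(w)$ at the attractive fixed point $\tau$; see \cite[Section 12.1]{Ku2} and \cite[Section 4.4]{Br}.

\section{Combinatorial Lemmas}

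By \cite[Lemmas 5.3--5.6]{Ka}, there are elements $\tau^{+},\tau^{-}\leq w$, of lengths $l^{+}$ and $l^{-}$, such that $R^{+}(\tau^{+})\subset R^{+}(\phi)$ and
\[
\tau^{+}\phi^{-1}\leq\tau\phi^{-1}\leq\tau^{-}\phi^{-1}\qquad\mbox{for all }\tau\leq w .
\]

\begin{lemma}\label{ext}
\begin{enumerate}
\item We have $l(\phi)-l(w\phi^{-1})\leq l^{+}$.
\item Let $\lambda\in\cC_{\phi}$, and let $\xi\in\ft$ be real with $\alpha(\xi)>0$ for all $\alpha\in S$. On the set of $\tau\leq w$, the function $(\tau\lambda)(\xi)$ attains its maximum only at $\tau^{+}$ and its minimum only at $\tau^{-}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $l(w\phi^{-1})\geq l(\tau^{+}\phi^{-1})=l(\phi)-l^{+}$. For (2), $\phi\lambda$ is regular dominant, so $(y\phi\lambda)(\xi)$ is a strictly decreasing function of $y$ in the Bruhat order.
\end{proof}

The next Lemma refines \cite[Lemma 3.1]{Ka} by taking the degree into account. The chains of weights in its proof are the lattice points of the twisted cubes of \cite{GK}.

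\begin{lemma}\label{wts}
Let $\lambda\in\Lambda$ and let $\mu$ be a weight of $H^{j}(w,\lambda)$. There are $\sigma,\tau\leq w$ such that
\[
\sigma\lambda\leq\mu\leq\tau\lambda,\qquad l(\tau)\leq j,\qquad l(\sigma)\leq d-j .
\]
In particular, $|\mu|\leq C|\lambda|$.
\end{lemma}
\begin{proof}
By (\ref{asc}), there are weights $\mu=\mu_{0},\mu_{1},\ldots,\mu_{d}=\lambda$ and numbers $e_{k}\in\{0,1\}$ with sum $j$, such that $\mu_{k-1}$ is a weight of $H^{e_{k}}(s_{k},\bc_{\mu_{k}})$. Put $\tau_{0}=1$. Given $\tau_{k-1}$, write $\{\tau_{k-1},\tau_{k-1}s_{k}\}=\{u,us_{k}\}$ with $u(\alpha_{k})>0$. The point $\tau_{k-1}\mu_{k-1}$ lies on the segment from $u\mu_{k}$ to $us_{k}\mu_{k}$, and
\[
u\mu_{k}-us_{k}\mu_{k}=\langle\mu_{k},\alpha_{k}\rangle\,u(\alpha_{k}).
\]
Take $\tau_{k}=u$ if $e_{k}=0$, and $\tau_{k}=us_{k}$ if $e_{k}=1$. Then $\tau_{k-1}\mu_{k-1}\leq\tau_{k}\mu_{k}$ and $l(\tau_{k})\leq l(\tau_{k-1})+e_{k}$. So $\tau=\tau_{d}$ has the required properties. The opposite choice at each step gives $\sigma$.
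\end{proof}

\begin{lemma}\label{lin}
Let $\sigma\neq\tau$ be elements of $W$, let $\alpha\in S$ and let $c>0$.
\begin{enumerate}
\item If the endomorphism $\tau-\sigma$ of $\Lambda_{\br}$ has rank one, then $\sigma=s_{\beta}\tau$ for some $\beta\in R^{+}$.
\item For deep $\lambda\in\cC_{\phi}$ we have $|\tau\lambda-\sigma\lambda|>c$. If also $\sigma\neq s_{\alpha}\tau$, then for deep $\lambda$ the distance from $\tau\lambda-\sigma\lambda$ to $\br\alpha$ exceeds $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An isometry $u$ of a non-degenerate symmetric form with $\mathrm{rank}(u-1)=1$ is an orthogonal reflection. So $\sigma\tau^{-1}$ has order two, and is conjugate into a finite standard parabolic subgroup of $W$. In a finite Weyl group, every reflection is the reflection in a root.

(2) If the kernel of a linear map does not meet $\cC_{\phi}$, then deep weights are far from the kernel, and so have large image. Points of $\cC_{\phi}$ have trivial stabilizer in $W$, which gives the first claim. Suppose that $\lambda\in\cC_{\phi}$ and $\tau\lambda-\sigma\lambda\in\br\alpha$. As $(\tau\lambda,\tau\lambda)=(\sigma\lambda,\sigma\lambda)$, we get $\sigma\lambda\in\{\tau\lambda,s_{\alpha}\tau\lambda\}$. This gives the second claim.
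\end{proof}

\section{Vanishing outside the interval}

This section is independent of the non-vanishing results, and for finite dimensional $G$ its conclusion is in \cite{Ka}.

Let $\fn$ be the direct sum of the negative root spaces. Let $E(w,\lambda)$ be a bounded complex of rational $B$-modules representing $R\Ind_{B}^{P_{1}}\cdots R\Ind_{B}^{P_{d}}\bc_{\lambda}$. Its cohomology is $H^{*}(w,\lambda)$. For a bounded complex $E$, let $\cK(\fn,E)$ be the Chevalley-Eilenberg chain complex, with $\wedge^{p}\fn\otimes E^{q}$ placed in degree $q-p$. Put
\[
\bh^{j}(w,\lambda)=H^{j}\big(\cK(\fn,E(w,\lambda))\big).
\]
If $H^{j}(w,\lambda)=0$ for all $j>i$, then $\bh^{i}(w,\lambda)=H^{i}(w,\lambda)/\fn H^{i}(w,\lambda)$.

\begin{lemma}\label{hom}
For every $j$ there is a constant $c$ such that, for deep $\lambda\in\cC_{\phi}$, each weight of $\bh^{j}(w,\lambda)$ is within distance $c$ of $\tau\lambda$ for some $\tau\leq w$. The case $\tau=w$ occurs only if $j\leq l(\phi)-l(w\phi^{-1})$.
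\end{lemma}
\begin{proof}
We say ``near'' for ``within a distance bounded independently of $\lambda$''. By Lemma \ref{lin}(2), a weight is near at most one $\tau\lambda$. We use induction on $l(w)$. For $w=1$ we have $\bh^{j}=H_{-j}(\fn,\bc)\otimes\bc_{\lambda}$. This is zero for $j>0$, and finite dimensional by the Garland-Lepowsky Theorem \cite{GL}.

Let $w=sv>v$ with $s=s_{\alpha}$. Let $L$ be the Levi subgroup of $P_{\alpha}$, let $B_{\alpha}=B\cap L$, and write $\fn=\bc y\oplus\fu$, where $y$ is a root vector for $-\alpha$ and $\fu$ is the sum of the other root spaces. Put
\[
M^{q}=H^{q}\big(\cK(\fu,E(v,\lambda))\big),\qquad N^{q}=H^{q}\big(\cK(\fu,E(w,\lambda))\big).
\]
Here $M^{q}$ is a $B_{\alpha}$-module and $N^{q}$ is an $L$-module. They are finite dimensional, because each $H_{p}(\fu,\bc)$ is so \cite{GL}. Choose the terms of $E(v,\lambda)$ acyclic for $\Ind_{B}^{P_{\alpha}}$. The tensor identity then identifies $\cK(\fu,E(w,\lambda))$ with $\Ind_{B_{\alpha}}^{L}\cK(\fu,E(v,\lambda))$, and gives exact sequences
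\[
0\lr H^{1}(s,M^{q-1})\lr N^{q}\lr H^{0}(s,M^{q})\lr0 .
\]
Since $\fu$ is an ideal of codimension one in $\fn$, we also have
\begin{equation}\label{cone}
0\lr M^{q}/yM^{q}\lr\bh^{q}(v,\lambda)\lr\ker(y|M^{q+1})\otimes\bc_{-\alpha}\lr0,
\end{equation}
and the same sequence for $N$ and $w$.

{\bf Step(1):} Let $M$ be an indecomposable summand of $M^{q}$, with highest weight $\mu_{1}$ and lowest weight $\mu_{2}=\mu_{1}-k\alpha$. Then $M=V\otimes\bc_{\eta}$, where $V$ is an irreducible $L$-module of dimension $k+1$, and
\[
m:=\langle\eta,\alpha\rangle=\tfrac12\langle\mu_{1}+\mu_{2},\alpha\rangle,\qquad k+m=\langle\mu_{1},\alpha\rangle .
\]
By (\ref{cone}) and induction, $\mu_{1}$ is near $\tau\lambda$ and $\mu_{2}$ is near $\sigma\lambda$, for some $\tau,\sigma\leq v$. By Lemma \ref{lin}(2) there are two possibilities. Either $\sigma=\tau$ and $k$ is bounded, or $\sigma=s\tau$ and $m$ is bounded. Now $H^{e}(s,M)=V\otimes H^{e}(s,\bc_{\eta})$, and in both cases one of the two factors has bounded dimension. By the Clebsch-Gordan formula, each irreducible summand has one extreme weight near $\tau\lambda$ and the other near $s\tau\lambda$. The sequence (\ref{cone}) for $N$ now gives the first assertion. Only $q\in\{j-1,j,j+1\}$ is involved, so the bounds are uniform.

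{\bf Step(2):} Suppose that $M$ contributes a weight near $w\lambda$ to $\bh^{j}(w,\lambda)$. As $w\not\leq v$, we must have $\tau=\sigma=v$. Hence $m$ is near $\langle v\lambda,\alpha\rangle$, and $q\leq l(\phi)-l(v\phi^{-1})$ by induction.

If $\langle v\lambda,\alpha\rangle<0$, then $l(w\phi^{-1})=l(v\phi^{-1})-1$. Here $M$ contributes to $N^{q+1}$, so $j\leq q+1$.

If $\langle v\lambda,\alpha\rangle>0$, then $l(w\phi^{-1})=l(v\phi^{-1})+1$. Here $M$ contributes to $N^{q}$, and the extreme weights near $w\lambda$ are lowest weights, so $j=q-1$.

In both cases $j\leq l(\phi)-l(w\phi^{-1})$.
\end{proof}

\begin{proposition}\label{van}
For deep $\lambda\in\cC_{\phi}$, we have $H^{i}(w,\lambda)=0$ for all $i\notin I(w,\phi)$.
\end{proposition}
\begin{proof}
For $i<d-l^{-}$ this is \cite[Theorem 5.8(3)]{Ka}. For $i>l^{+}$ we use induction on $l(w)$ and, for fixed $w$, descending induction on $i$.

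If $\tau<w$, then $l^{+}(\tau,\phi)\leq l^{+}$. A coherent sheaf $\mathcal{F}$ on $X(\tau)$ has a left resolution by finite sums of bundles $L_{-k\rho}$. So by induction $\mathcal{F}\otimes L_{\lambda}$ has no cohomology above degree $l^{+}$ for deep $\lambda$. By filtering, the same holds for any fixed coherent sheaf supported on the boundary of $X(w)$.

Let $i>l^{+}$, and assume vanishing in all degrees above $i$. Let $c$ be the constant of Lemma \ref{hom} for $j=i$. Fix a dominant weight $\nu$ with $|w\nu-\tau\nu|>2c$ for all $\tau<w$. By the previous paragraph, for deep $\lambda$ the section $p_{w,\nu}$ gives a surjection of $B$-modules
\[
H^{i}(w,\lambda-\nu)\otimes\bc_{w\nu}\lr H^{i}(w,\lambda).
\]
Suppose that $H^{i}(w,\lambda)\neq0$. Its space of $\fn$-coinvariants $\bh^{i}(w,\lambda)$ then has a weight $\mu$, and $\mu-w\nu$ is a weight of $\bh^{i}(w,\lambda-\nu)$. By Lemmas \ref{hom} and \ref{ext}(1), there are $\tau,\sigma<w$ with
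\[
|\mu-\tau\lambda|\leq c,\qquad|\mu-w\nu-\sigma(\lambda-\nu)|\leq c .
\]
For deep $\lambda$, Lemma \ref{lin}(2) forces $\sigma=\tau$. Then $|w\nu-\tau\nu|\leq2c$, a contradiction.
\end{proof}

\section{Asymptotic cohomology}

We begin with crude bounds. Fix a norm on $\mathrm{Pic}\,Z\otimes\br$. By a {\it model} of $Z$ we mean a smooth projective model of $Z$ and of its boundary divisors over a finitely generated subring of $\bc$.

\begin{lemma}\label{bounds}
Let $M$ be a line bundle on $Z$, and let $D$ be an effective divisor supported on the boundary.
\begin{enumerate}
\item $\dim H^{j}(Z,M)\leq C(1+|M|)^{d}$.
\item The kernel and the cokernel of $H^{j}(Z,M(-D))\to H^{j}(Z,M)$ have dimension at most $C|D|(1+|M|+|D|)^{d-1}$. The same bound holds on all fibres of a suitable model.
\item For all $\lambda,\nu\in\Lambda$,
\[
\|\ch H^{j}(w,\lambda+\nu)-e^{w\nu}\ch H^{j}(w,\lambda)\|\leq C|\nu|(1+|\lambda|+|\nu|)^{d-1}.
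\]
\end{enumerate}
\end{lemma}
\begin{proof}
A Bott-Samelson variety is a tower of $\bp^{1}$-bundles $\bp(\mathcal{V})$, where each $\mathcal{V}$ is an extension of two line bundles. The direct images of $M$ under the last projection are twists of symmetric powers of $\mathcal{V}$, or of the duals of these. So they are filtered by at most $C(1+|M|)$ line bundles, each of norm at most $C(1+|M|)$. Induction gives (1). The constant depends only on the classes of the line bundles defining the tower, and not on the base field.

For (2), remove the components of $D$ one at a time, and apply (1) to the $Z_{k}$. It suffices to take a model over which the towers $Z_{k}$, and the classes of the restrictions of the $\cO(Z_{l})$ to them, are defined.

For dominant $\nu$, (3) is (2) applied to the divisor of $p_{w,\nu}$. In general, $\nu$ is a difference of two dominant weights of norm at most $C|\nu|$.
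\end{proof}

For $\lambda\in\Lambda_{\br}$ let $[\lambda]$ be a nearest point of $\Lambda$. Define
\[
\hh^{j}(\lambda)=\limsup_{m\to\infty}\ m^{-d}\,h^{j}([m\lambda]).
\]
Up to the factor $d!$, this is the function studied in \cite{Kur}. By Lemma \ref{bounds}, it is finite, continuous and homogeneous of degree $d$, and
\begin{equation}\label{unif}
m^{-d}\,h^{j}([m\lambda])\leq\hh^{j}(\lambda)+o(1)\qquad\mbox{uniformly for $\lambda$ in a compact set.}
\end{equation}
We also need an inequality in the other direction. We obtain it by comparing a Frobenius direct image with a free module, as one does in Hilbert-Kunz theory \cite{Mo,Tu,Tr}.

\begin{proposition}\label{frob}
For every $\lambda\in\Lambda$, we have $h^{j}(\lambda)\geq\hh^{j}(\lambda)-C(1+|\lambda|)^{d-1}$.
\end{proposition}
\begin{proof}
Let $x_{1},\ldots,x_{d}$ be coordinates on the open cell of $Z$, and let $dx=dx_{1}\wedge\cdots\wedge dx_{d}$. Choose an effective boundary divisor $D_{0}$ with $\dv(x_{k})\geq-D_{0}$ and $-D_{0}\leq\dv(dx)\leq D_{0}$. Put $D=(d+2)D_{0}$. Choose a model as in Lemma \ref{bounds}(2), on all of whose fibres these properties persist.

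Let $Z'$ be the fibre over a closed point, of characteristic $p$, and let $F$ be its absolute Frobenius morphism. A rational function on $Z'$ can be written uniquely as $g=\sum_{a}g_{a}^{p}x^{a}$, with $a\in\{0,\ldots,p-1\}^{d}$. We claim that, in terms of the coordinates $g_{a}$,
\[
\cO(-D)^{\oplus p^{d}}\subset F_{*}\cO\subset\cO(D)^{\oplus p^{d}} .
\]
The first inclusion holds because $\dv(x^{a})\geq-pD$. For the second we use the trace map $\mathrm{Tr}:F_{*}\omega_{Z'}\to\omega_{Z'}$ of \cite[Section 1.3]{BK}. It satisfies
\[
g_{a}\,dx=\mathrm{Tr}\Big(g\prod_{k}x_{k}^{p-1-a_{k}}\,dx\Big).
\]
On an open set where $g$ is regular, the form inside the trace has poles bounded by $p(d+1)D_{0}$. So $g_{a}\,dx$ has poles bounded by $(d+1)D_{0}$, and the claim follows.

Thus the inclusion $(F_{*}\cO)(-2D)\subset F_{*}\cO$ factors through $\cO(-D)^{\oplus p^{d}}$. Put $M=L_{\lambda}$. By the projection formula, the natural map $H^{j}(Z',M^{p}(-2pD))\to H^{j}(Z',M^{p})$ factors through $H^{j}(Z',M(-D))^{\oplus p^{d}}$. Lemma \ref{bounds}(2) bounds its cokernel, so
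\[
\dim H^{j}(Z',M^{p})\leq p^{d}\dim H^{j}(Z',M(-D))+Cp^{d}(1+|\lambda|)^{d-1}.
\]
By semicontinuity, the left side is at least $h^{j}(p\lambda)$. For fixed $\lambda$, we have
\[
\dim H^{j}(Z',M(-D))=\dim H^{j}(Z,M(-D))
\]
over a dense open subset of the base. That subset has closed points of every large characteristic. Using Lemma \ref{bounds}(2) again, we get
\[
p^{-d}\,h^{j}(p\lambda)\leq h^{j}(\lambda)+C(1+|\lambda|)^{d-1}\qquad\mbox{for all large primes }p.
\]
The ratio of consecutive primes tends to $1$. So by Lemma \ref{bounds}(3), the upper limit of the left side is $\hh^{j}(\lambda)$.
\end{proof}

\section{Difference equations for truncated Euler characteristics}

Fix $i$ with $0\leq i\leq d$. For a $T$-equivariant vector bundle $\mathcal{F}$ on $Z$, put
\[
\chi_{<i}(\mathcal{F})=\sum_{j<i}(-1)^{j}\ch H^{j}(Z,\mathcal{F}),\qquad\chi_{<i}(\lambda)=\chi_{<i}(L_{\lambda}).
\]
Partial Euler characteristics of this kind are used in \cite{ES} to study cohomology tables on projective space. For a function $f$ of the weight and a probability measure $\psi$, write
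\[
(U_{\nu}f)(\lambda)=f(\lambda+\nu),\qquad(\psi*f)(\lambda)=\int f(\lambda+\eta)\,d\psi(\eta).
\]

\begin{proposition}\label{diff}
For every integer $N\geq1$ there is a probability measure $\psi_{N}$ on the set $\{\eta\in\Lambda:|\eta|\leq CN\}$ with the following property. For all $\lambda\in\Lambda$, and all families of weights $(\nu_{\tau})_{\tau\leq w}$ with $|\nu_{\tau}|\leq N$,
\[
\Big\|\prod_{\tau\leq w}\big(U_{\nu_{\tau}}-e^{\tau\nu_{\tau}}\big)(\psi_{N}*\chi_{<i})(\lambda)\Big\|\leq C\max_{|\eta|\leq CN}h^{i}(\lambda+\eta).
\]
\end{proposition}

It is essential that only the degree $i$ appears on the right, and that $C$ does not depend on $N$.

\begin{proof}
If $\nu=\nu'-\nu''$, then
\[
U_{\nu}-e^{\tau\nu}=U_{-\nu''}\big[(U_{\nu'}-e^{\tau\nu'})-e^{\tau\nu}(U_{\nu''}-e^{\tau\nu''})\big].
\]
So, after replacing $N$ by a fixed multiple, we may assume that all the $\nu_{\tau}$ are dominant. Write $h$ for the maximum in the statement, with $C$ large enough to cover all the weights met below.

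{\bf Step(1): A partition of unity.} Let $V\subset V(-\rho)$ be the span of the vectors $gv_{-\rho}$ with $g\in P_{1}\cdots P_{d}$. Let $E$ be the span of $P_{d}\cdots P_{1}V$. Both are finite dimensional $B$-modules. The $B$-module $A_{1}=E\otimes\bc_{\rho}$ contains the fixed vector ${\bf 1}=v_{-\rho}\otimes1$. Put $A_{k}=\Sym^{k}A_{1}$, and embed $A_{k}$ in $A_{k+1}$ by multiplication by ${\bf 1}$. The union of the $A_{k}$ is a filtered algebra with unit ${\bf 1}$.

Let $(v_{l})$ be a basis of $V$, and write $gv_{-\rho}=\sum_{l}y_{l}(g)v_{l}$. The $y_{l}$ are sections of $L_{\rho}$. The maps $z_{l}:g\mapsto g^{-1}v_{l}$ are sections of $\cL(E)=\cL(A_{1})\otimes L_{-\rho}$ on $Z$, and
\begin{equation}\label{one}
\sum_{l}y_{l}z_{l}={\bf 1}.
\end{equation}
The $p_{\tau,\rho}$ are linear combinations of the $y_{l}$ and have no common zero. By the Nullstellensatz there is an $e$ such that every monomial of degree $e$ in the $y_{l}$ lies in the ideal generated by the $p_{\tau,\rho}$. Choose an integer $b$ such that $bN\rho-\nu$ is dominant whenever $|\nu|\leq N$, and put $a=enb$. Every monomial of degree $aN$ then lies in the ideal generated by the powers $p_{\tau,\rho}^{bN}$. Moreover, $p_{\tau,\rho}^{bN}$ is divisible by $p_{\tau,\nu_{\tau}}$. Raising (\ref{one}) to the power $aN$, we obtain
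\begin{equation}\label{unit}
\sum_{\tau\leq w}p_{\tau,\nu_{\tau}}\,q_{\tau}={\bf 1},\qquad q_{\tau}\in H^{0}\big(Z,\cL(A_{aN})\otimes L_{-\nu_{\tau}}\big).
\end{equation}

Let $\cO\{\mu\}$ be the trivial line bundle with $T$ acting through $\mu$. Consider the $T$-equivariant Koszul complex
\[
K=L_{\lambda}\otimes\bigotimes_{\tau\leq w}\Big[\cO\{\tau\nu_{\tau}\}\xrightarrow{\ p_{\tau,\nu_{\tau}}\ }L_{\nu_{\tau}}\Big],
\]
placed in degrees $-n,\ldots,0$. Put $A=A_{N}$ and $A'=A_{(a+1)N}$. By (\ref{unit}), multiplication by the $q_{\tau}$, with the usual Koszul signs, is a null-homotopy of the inclusion
\begin{equation}\label{null}
K\otimes\cL(A)\lr K\otimes\cL(A').
\end{equation}
Since $\dim A_{k}$ is a polynomial in $k$, we have $\dim A'\leq C\dim A$. The weights of $A'$ have norm at most $CN$.

{\bf Step(2): Truncation.} Fix a finite cover of $Z$ by $T$-stable affine open sets. For an equivariant vector bundle $\mathcal{F}$, let $t(\mathcal{F})$ be the truncated \v{C}ech complex
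\[
\check C^{0}(\mathcal{F})\lr\cdots\lr\check C^{i-2}(\mathcal{F})\lr\ker\big(\check C^{i-1}(\mathcal{F})\to\check C^{i}(\mathcal{F})\big).
\]
Its Euler characteristic is $\chi_{<i}(\mathcal{F})$. For a bounded complex of bundles, we apply $t$ to each term and take the total complex. As $t$ is additive, it preserves null-homotopies.

An exact sequence $0\to\mathcal{F}'\to\mathcal{F}\to\mathcal{F}''\to0$ of bundles gives an exact sequence
\begin{equation}\label{four}
0\lr t(\mathcal{F}')\lr t(\mathcal{F})\lr t(\mathcal{F}'')\lr Q\lr0 .
\end{equation}
Here $Q$ is the image of $H^{i-1}(Z,\mathcal{F}'')\to H^{i}(Z,\mathcal{F}')$, placed in degree $i-1$.

Let $M$ be a finite dimensional $B$-module and let $\mu\in\Lambda$. Dividing $M$ by a one dimensional submodule and using induction, we get
\begin{align}
\dim H^{i}(Z,L_{\mu}\otimes\cL(M))&\leq\sum_{\eta}h^{i}(\mu+\eta),\label{sub}\\
\Big\|\chi_{<i}(L_{\mu}\otimes\cL(M))-\sum_{\eta}\chi_{<i}(\mu+\eta)\Big\|&\leq\sum_{\eta}h^{i}(\mu+\eta),\label{add}
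\end{align}
where $\eta$ runs over the weights of $M$.

{\bf Step(3): Shifting the degree.} Put $r=n+d$. For $0\leq k\leq r$, let
\[
M_{k}=A^{\otimes(r-k)}\otimes(A'/A)^{\otimes k},\qquad t_{k}=t(K\otimes\cL(M_{k})).
\]
We have $\dim M_{k}\leq C\dim M_{0}$. The complex $t_{k}$ lies in degrees between $-n$ and $d-1$, and has finite dimensional cohomology.

For $k<r$, let $M_{k}'$ be obtained from $M_{k}$ by replacing the last factor $A$ by $A'$. Then $M_{k}'/M_{k}=M_{k+1}$. Put $t_{k}'=t(K\otimes\cL(M_{k}'))$. By (\ref{four}), there is an exact sequence of complexes
\[
0\lr t_{k}\lr t_{k}'\lr t_{k+1}\lr Q_{k}\lr0 .
\]
By (\ref{sub}), the total dimension of $Q_{k}$ is at most $2^{n}h\dim M_{k}$. By (\ref{null}), the map $t_{k}\to t_{k}'$ is zero on cohomology. Therefore
\[
\dim H^{j}(t_{k})\leq\dim H^{j-1}(t_{k}'/t_{k})\leq\dim H^{j-1}(t_{k+1})+Ch\dim M_{0}.
\]
We apply this $r$ times. For $j\leq d-1$ we have $j-r<-n$, so $H^{j-r}(t_{r})=0$. Hence
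\[
\sum_{j}\dim H^{j}(t_{0})\leq Ch\dim M_{0}.
\]

{\bf Step(4):} Let $\psi_{N}$ be the probability distribution of the weights of $M_{0}=A_{N}^{\otimes r}$. It does not depend on $\lambda$ or on the $\nu_{\tau}$. By Step(3), the equivariant Euler characteristic of $t_{0}$ has norm at most $Ch\dim M_{0}$. By (\ref{add}), applied to the $2^{n}$ line bundles in $K$, it differs from
\[
\dim M_{0}\cdot\prod_{\tau\leq w}\big(U_{\nu_{\tau}}-e^{\tau\nu_{\tau}}\big)(\psi_{N}*\chi_{<i})(\lambda)
\]
by at most $2^{n}h\dim M_{0}$ in norm. Dividing by $\dim M_{0}$ completes the proof.
\end{proof}

\section{Non-vanishing of the intermediate cohomology}

A function $g$ is {\it flat} at $\lambda_{0}$ if $g(\lambda_{0}+\eta)=O(|\eta|^{k})$ as $\eta\to0$, for every $k$.

Fix $\lambda_{0}\in\cC_{\phi}$. The linear forms $a_{\tau}=\tau\lambda_{0}$ on $\ft$, for $\tau\leq w$, are pairwise distinct. Call a family $(u_{\tau})_{\tau\leq w}$ of rational functions on $\ft$ {\it admissible} if each $u_{\tau}$ is homogeneous of degree $-d$ (or zero), and
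\[
\sum_{\tau\leq w}u_{\tau}\,e^{a_{\tau}}\,(\tau\nu)^{k}
\]
is an entire function on $\ft$ for all $\nu\in\Lambda_{\br}$ and all $k\geq0$. The following Lemma is a version of the familiar argument on poles in equivariant cohomology; compare \cite{KK,Br}.

\begin{lemma}\label{adm}
The admissible families form a vector space of dimension at most one.
\end{lemma}
\begin{proof}
Let $(u_{\sigma})$ be a non-zero admissible family, and let $\tau$ be a maximal element of $\Sigma=\{\sigma:u_{\sigma}\neq0\}$. Take a combination of the entire functions above, with the coefficients of the polynomial $\prod_{\sigma\in\Sigma\setminus\{\tau\}}(z-\sigma\nu)$ in $z$. It shows that
\[
u_{\tau}\prod_{\sigma\in\Sigma\setminus\{\tau\}}(\tau\nu-\sigma\nu)
\]
is entire, and hence is a polynomial, for every $\nu$. So the denominator of $u_{\tau}$ is a product of real linear forms. Let $\ell$ be one of them.

For $\nu$ outside finitely many proper subspaces, each factor $\tau\nu-\sigma\nu$ is non-zero, and is proportional to $\ell$ only if the image of $\tau-\sigma$ is $\br\ell$. By Lemma \ref{lin}(1), this happens for at most one $\sigma$, namely $\sigma=s_{\beta}\tau$ with $\beta\in R^{+}$ proportional to $\ell$. By the maximality of $\tau$, we then have $s_{\beta}\tau<\tau$.

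Thus the denominator of $u_{\tau}$ divides $\prod_{\beta\in R^{+}(\tau^{-1})}\beta$, which has degree $l(\tau)$. Since $u_{\tau}$ has degree $-d$, we get $\tau=w$, and $u_{w}\prod_{\beta\in R^{+}(w^{-1})}\beta$ is a non-zero constant. This constant is therefore an injective linear functional on the space of admissible families.
\end{proof}

\begin{theorem}\label{flat}
If $i\in I(w,\phi)$ and $\lambda_{0}\in\cC_{\phi}$, then $\hh^{i}$ is not flat at $\lambda_{0}$.
\end{theorem}
\begin{proof}
Suppose that it is flat. By homogeneity we may take $|\lambda_{0}|=1$, and $\hh^{i}$ is flat uniformly along each compact segment of the ray $\br_{>0}\lambda_{0}$.

{\bf Step(1): Limits of characters.} For $\lambda\in\Lambda_{\br}$ and $\xi\in\ft$, put
\[
f^{j}_{m}(\lambda,\xi)=m^{-d}\sum_{\mu}\dim H^{j}(w,[m\lambda])_{\mu}\ e^{\mu(\xi)/m}.
\]
By Lemmas \ref{wts} and \ref{bounds}, on each compact set these functions are uniformly bounded, and uniformly Lipschitz up to an error $O(1/m)$. So along a subsequence they converge locally uniformly to continuous functions $f^{j}(\lambda,\xi)$, entire in $\xi$. We have
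\begin{equation}\label{size}
|f^{j}(\lambda,\xi)|\leq\hh^{j}(\lambda)\,e^{C|\lambda||\xi|}\leq C|\lambda|^{d}e^{C|\lambda||\xi|}.
\end{equation}
Passing to the limit in (\ref{dem}) and using (\ref{mult}), we get
\begin{equation}\label{full}
\sum_{j}(-1)^{j}f^{j}(\lambda,\cdot)=\sum_{\tau\leq w}b_{\tau}\,e^{\tau\lambda}.
\end{equation}

Put $f=\sum_{j<i}(-1)^{j}f^{j}$. Fix $\epsilon\in(0,1]$ and take $N=\lceil2\epsilon m\rceil$ in Proposition \ref{diff}. Along a further subsequence, the images of the measures $\psi_{N}$ under $\eta\mapsto\eta/m$ converge weakly to a probability measure $\psi^{\epsilon}$, supported in the ball of radius $C\epsilon$. Put $F_{\epsilon}=\psi^{\epsilon}*f$. It is entire in $\xi$, and $F_{\epsilon}\to f$ locally uniformly as $\epsilon\to0$.

Let $\nu_{\tau}\in\Lambda_{\br}$ with $|\nu_{\tau}|\leq1$. Apply Proposition \ref{diff} to the weights $[m\lambda]$ and $[m\epsilon\nu_{\tau}]$, evaluate the characters at $\xi/m$, and divide by $m^{d}$. In the limit, by (\ref{unif}),
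\begin{equation}\label{limeq}
\prod_{\tau\leq w}\big(U_{\epsilon\nu_{\tau}}-e^{\epsilon(\tau\nu_{\tau})(\xi)}\big)F_{\epsilon}(\lambda,\xi)=O\Big(\max_{|\eta|\leq C\epsilon}\hh^{i}(\lambda+\eta)\Big).
\end{equation}
This holds uniformly in $\epsilon$, in the $\nu_{\tau}$, and for $(\lambda,\xi)$ in a compact set.

{\bf Step(2): Solving the equations along the ray.} Let $\ft^{\circ}$ be the set of $\xi$ at which the numbers $a_{\tau}(\xi)$ are distinct. We call a quantity {\it negligible} if it is $O(\epsilon^{k})$ for every $k$, uniformly for $\xi$ in a compact subset of $\ft^{\circ}$ and for $\lambda$ within distance $O(\epsilon)$ of a compact segment of $\br_{>0}\lambda_{0}$. By flatness, the right side of (\ref{limeq}) is negligible.

For small $\epsilon$, put
\[
G_{\tau}(\lambda)=e^{-\tau\lambda}\prod_{\sigma\neq\tau}\frac{U_{\epsilon\lambda_{0}}-e^{\epsilon a_{\sigma}}}{e^{\epsilon a_{\tau}}-e^{\epsilon a_{\sigma}}}\ F_{\epsilon}(\lambda),
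\]
where the variable $\xi$ is suppressed. By Lagrange's interpolation formula, $F_{\epsilon}(\lambda)=\sum_{\tau}G_{\tau}(\lambda)e^{\tau\lambda}$. Apply (\ref{limeq}) with $\nu_{\sigma}=\lambda_{0}$ for $\sigma\neq\tau$, and with $\nu_{\tau}=\nu$. The denominators contribute only $O(\epsilon^{1-n})$. So $G_{\tau}(\lambda+\epsilon\nu)-G_{\tau}(\lambda)$ is negligible whenever $|\nu|\leq1$. We can go from $\lambda_{0}$ to $\lambda$ in $O(1/\epsilon)$ such steps. With $c_{\tau}^{\epsilon}=G_{\tau}(\lambda_{0})$, we conclude that
\begin{equation}\label{approx}
F_{\epsilon}(\lambda)-\sum_{\tau}c^{\epsilon}_{\tau}\,e^{\tau\lambda}\quad\mbox{is negligible.}
\end{equation}

On a given compact subset of $\ft^{\circ}$, the numbers $e^{ta_{\tau}}$ are distinct if $t>0$ is small. Apply (\ref{approx}) to $\lambda=t\lambda_{0},2t\lambda_{0},\ldots,nt\lambda_{0}$ and invert the Vandermonde matrix. Since $F_{\epsilon}\to f$, the $c^{\epsilon}_{\tau}$ converge locally uniformly on $\ft^{\circ}$ to holomorphic functions $c_{\tau}$. Now (\ref{approx}) gives
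\begin{equation}\label{ray}
f(t\lambda_{0},\cdot)=\sum_{\tau\leq w}c_{\tau}\,e^{ta_{\tau}}\qquad\mbox{for all }t>0 .
\end{equation}

{\bf Step(3): The $c_{\tau}$ are rational of degree $-d$.} By (\ref{ray}),
\[
c_{\tau}\,e^{ta_{\tau}}\prod_{\sigma\neq\tau}(e^{ta_{\tau}}-e^{ta_{\sigma}})=\prod_{\sigma\neq\tau}(U_{t\lambda_{0}}-e^{ta_{\sigma}})\,f(t\lambda_{0}).
\]
For $\xi\in\ft^{\circ}$ take $t=t_{0}/|\xi|$, where the constant $t_{0}>0$ is so small that $|ta_{\sigma}(\xi)|\leq1$ for all $\sigma$ and $\xi$. By (\ref{size}), the right side is $O(t^{d})$. On the unit disc, $|e^{z}-e^{z'}|$ is at least a positive constant times $|z-z'|$. Hence, on all of $\ft^{\circ}$,
\[
c_{\tau}\prod_{\sigma\neq\tau}(a_{\tau}-a_{\sigma})=O\big(|\xi|^{n-1-d}\big).
\]
By Riemann's extension theorem the left side is entire. The bound holds both near $0$ and near infinity, so the left side is a homogeneous polynomial of degree $n-1-d$.

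{\bf Step(4): The families $(c_{\tau})$ and $(b_{\tau})$ are admissible.} Let $\nu\in\Lambda_{\br}$ and $k\geq0$. By (\ref{approx}), the entire functions $\epsilon^{-k}(U_{\epsilon\nu}-1)^{k}F_{\epsilon}(\lambda_{0})$ converge to $\sum_{\tau}c_{\tau}e^{a_{\tau}}(\tau\nu)^{k}$, locally uniformly on $\ft^{\circ}$. The complement of $\ft^{\circ}$ is a finite union of complex hyperplanes. So, by the maximum principle, the convergence is locally uniform on $\ft$, and the limit is entire. The same argument applies to $(b_{\tau})$, with the left side of (\ref{full}) in place of $F_{\epsilon}$.

By Lemma \ref{adm}, there is a constant $\kappa$ such that $c_{\tau}=\kappa\,b_{\tau}$ for all $\tau\leq w$.

{\bf Step(5): The contradiction.} Choose a real $\xi\in\ft^{\circ}$ such that $\alpha(\xi)>0$ for all $\alpha\in S$, and such that all the $b_{\tau}(\xi)$ are finite and non-zero.

If $j<i$, then $j<l(\tau^{+})$. By Lemma \ref{wts},
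\[
0\leq f^{j}(t\lambda_{0},\xi)\leq Ct^{d}\max_{\tau\neq\tau^{+}}e^{ta_{\tau}(\xi)} .
\]
Divide (\ref{ray}) by $e^{ta_{\tau^{+}}(\xi)}$ and let $t\to\infty$. Lemma \ref{ext}(2) gives $c_{\tau^{+}}(\xi)=0$. So $\kappa=0$, and $f(t\lambda_{0},\cdot)=0$. We also have $f^{i}(t\lambda_{0},\cdot)=0$, by (\ref{size}). Therefore (\ref{full}) becomes
\[
\sum_{j>i}(-1)^{j}f^{j}(t\lambda_{0},-\xi)=\sum_{\tau\leq w}b_{\tau}(-\xi)\,e^{-ta_{\tau}(\xi)} .
\]
If $j>i$, then $d-j<l(\tau^{-})$. By Lemma \ref{wts},
\[
0\leq f^{j}(t\lambda_{0},-\xi)\leq Ct^{d}\max_{\sigma\neq\tau^{-}}e^{-ta_{\sigma}(\xi)} .
\]
Multiply the last identity by $e^{ta_{\tau^{-}}(\xi)}$ and let $t\to\infty$. Lemma \ref{ext}(2) gives $b_{\tau^{-}}(-\xi)=0$, which contradicts the choice of $\xi$.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Put
\[
\Omega=\{\lambda\in\cC_{\phi}:\hh^{i}(\lambda)>0\ \mbox{ for all }i\in I(w,\phi)\}.
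\]
This is an open cone. By Theorem \ref{flat}, the zero set in $\cC_{\phi}$ of each of these finitely many continuous functions has empty interior. So $\Omega$ is dense.

Let $\Gamma\subset\Omega\cup\{0\}$ be a closed cone, and let $i\in I(w,\phi)$. By compactness, $\hh^{i}(\lambda)/|\lambda|^{d}$ has a positive lower bound on $\Gamma\setminus\{0\}$. Proposition \ref{frob} now gives the lower bound for $h^{i}(\lambda)$, and Lemma \ref{bounds}(1) gives the upper bound. The large weights of $\Gamma$ are deep, so Proposition \ref{van} gives the vanishing in the other degrees.
\end{proof}

\section{The size of the exceptional set}

In this section, up to the final remarks, $G$ is of finite or untwisted affine type. In finite type put $H=\Lambda_{\br}$. In affine type let $H$ be the real span of the underlying finite root system, and let $\delta$ be the null root. The line bundle $L_{\delta}$ is trivial, so $\hh^{i}$ is invariant under translation by $\br\delta$.

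\begin{lemma}\label{mean}
There is a probability measure $\gamma$ on $H$, with a bounded density and with all moments finite, such that
\[
\hh^{i}(\lambda)\leq C\int_{H}\hh^{i}(\lambda+r\mu)\,d\gamma(\mu)\qquad\mbox{for all }\lambda\in\Lambda_{\br}\mbox{ and }r>0 .
\]
\end{lemma}
\begin{proof}
{\bf Case(1): Finite type.} The bundle attached to the $G$-module $V=V(-N\rho)$ is trivial. By (\ref{sub}),
\[
\dim V\cdot h^{i}([m\lambda])\leq\sum_{\eta}h^{i}([m\lambda]+\eta),
\]
where $\eta$ runs over the weights of $V$. By Weyl's formula,
\[
\ch V=e^{-N\rho}\prod_{\beta\in R^{+}}(1+e^{\beta}+\cdots+e^{N\beta}).
\]
So the distribution of $\eta/N$ tends to the distribution $\gamma$ of $\sum_{\beta}t_{\beta}\beta$, where the $t_{\beta}$ are independent and uniform in $[-\frac12,\frac12]$. Take $N=\lceil rm\rceil$, let $m\to\infty$, and use (\ref{unif}).

{\bf Case(2): Affine type.} Let $\theta$ be the highest root of the finite root system, and let $u\in W$ be the translation by $-\theta^{\vee}$. Then $l(u^{N})=N\,l(u)$, and a reduced expression of $u$ contains every simple reflection. Let $\omega_{0}$ be the basic fundamental weight. Let $D_{N}\subset V(-\omega_{0})$ be the Demazure module spanned by $\overline{Bu^{N}B}\,v_{-\omega_{0}}$.

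For $g\in P_{1}\cdots P_{d}$ we have $g^{\pm1}\in\overline{Bu^{d}B}$, and hence $g^{\pm1}D_{N}\subset D_{N+d}$. This gives maps of vector bundles on $Z$,
\[
D_{N}\otimes\cO\lr\cL(D_{N+d})\lr D_{N+2d}\otimes\cO,
\]
whose composite is the constant inclusion. So the first map is split injective. By (\ref{sub}),
\[
\dim D_{N}\cdot h^{i}([m\lambda])\leq\sum_{\eta}h^{i}([m\lambda]+\eta),
\]
where $\eta$ runs over the weights of $D_{N+d}$.

By a theorem of Fourier and Littelmann \cite[Theorem 1]{FL}, modulo $\delta$ we have $\ch D_{N}=e^{-\omega_{0}}(\ch\overline{D})^{N}$. Here $\overline{D}$ is $D_{1}$, viewed as a non-trivial module for the finite dimensional simple Lie algebra. Thus $\dim D_{N+d}/\dim D_{N}$ does not depend on $N$. The weights of $\overline{D}$ have mean zero and span $H$. By the central limit theorem, the distribution of $(\eta+\omega_{0})/\sqrt{N}$ modulo $\delta$ tends to a non-degenerate Gaussian measure $\gamma$ on $H$, and each of its moments stays bounded. Take $N=\lceil r^{2}m^{2}\rceil$ and let $m\to\infty$. We conclude by using (\ref{unif}) on compact sets and Lemma \ref{bounds}(1) for the tails.
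\end{proof}

The rest of the proof is the usual growth argument for non-negative subharmonic functions.

\begin{proof}[Proof of part (2) of the Main Theorem]
Let $i\in I(w,\phi)$, and suppose that the set
\[
Y=\{\lambda\in\cC_{\phi}:\hh^{i}(\lambda)=0\}
\]
has positive measure. By the theorems of Fubini and Lebesgue, some $\lambda_{0}\in Y$ is a point of density of $Y\cap(\lambda_{0}+H)$ in $\lambda_{0}+H$. Fix $k\geq d$, and put
\[
M(r)=\max\{\hh^{i}(\lambda_{0}+\eta):\eta\in H,\ |\eta|\leq r\},\qquad\Psi(r)=\sup_{s\geq r}s^{-k}M(s).
\]
The function $\Psi$ is finite and non-increasing for $r>0$. If $\eta\in H$ and $|\eta|\leq r$, then Lemma \ref{mean} gives
\[
\hh^{i}(\lambda_{0}+\eta)\leq C\,r^{k}\,\Psi(r)\int_{\{\mu\,:\,\lambda_{0}+\eta+r\mu\notin Y\}}(1+|\mu|)^{k}\,d\gamma(\mu).
\]
Since $\lambda_{0}$ is a point of density, the integral tends to $0$ with $r$, uniformly in $\eta$. So there is an $r_{0}>0$ such that $r^{-k}M(r)\leq\frac12\Psi(r)$ for all $r\leq r_{0}$. For such $r$ we get $\Psi(r)\leq\max\{\Psi(r_{0}),\frac12\Psi(r)\}$, and so $\Psi(r)\leq\Psi(r_{0})$.

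Thus $M(r)=O(r^{k})$ for every $k$. In finite type this says that $\hh^{i}$ is flat at $\lambda_{0}$. In affine type we have $\Lambda_{\br}=H\oplus\br\delta\oplus\br\lambda_{0}$, and flatness follows from homogeneity and invariance under $\br\delta$. This contradicts Theorem \ref{flat}. Hence $\cC_{\phi}\setminus\Omega$ has measure zero.

As $\Omega$ is open, $\Omega\cup\{0\}$ contains finite unions of closed polyhedral cones which fill an arbitrarily large proportion of $\cC_{\phi}$. The density statement follows by applying part (1) to these cones.
\end{proof}

\begin{example}\label{gap}
Let $G=SL_{4}$, with the usual numbering of the simple roots, simple reflections and fundamental weights. Let $w=s_{1}s_{3}s_{2}$ and $\phi=s_{1}s_{3}$. Then $l^{+}=2$ and $l^{-}=3$, so $I(w,\phi)=\{0,1,2\}$. The weights of the $\phi$-chamber are
\[
\lambda=-a\omega_{1}+b\omega_{2}-c\omega_{3},\qquad a,c>0,\quad b>a+c .
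\]
The variety $X(w)$ is a $\bp^{1}$-bundle over $X(s_{1}s_{3})=\bp^{1}\times\bp^{1}$. The root subgroups of $-\alpha_{1}$ and $-\alpha_{3}$ act trivially on $H^{0}(s_{2},\bc_{\lambda})$. Therefore
\[
H^{j}(w,\lambda)=\bigoplus_{k=0}^{b}H^{j}\big(\bp^{1}\times\bp^{1},\cO(k-a,k-c)\big),\qquad
\dim H^{1}(w,\lambda)=\binom{|a-c|+1}{3}.
\]
For $a=c\geq2$, the modules $H^{0}$ and $H^{2}$ are non-zero and $H^{1}=0$, however deep $\lambda$ is. Here $\Omega$ is the complement in $\cC_{\phi}$ of the hyperplane $a=c$, which is not a root hyperplane.
\end{example}

\begin{remark}
Our proof does not describe $\cC_{\phi}\setminus\Omega$ explicitly. The example suggests that it may always lie in finitely many rational hyperplanes, but we have not proved this.
\end{remark}

\begin{remark}
Outside the finite and untwisted affine types, we have shown only that $\cC_{\phi}\setminus\Omega$ is nowhere dense. An analogue of Lemma \ref{mean} is all that is missing for part (2) of the Main Theorem.
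\end{remark}

\end{document}
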